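# The Critical Exponent of the Disordered Pinning Model with Stretched-Exponential Returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the localization transition of the disordered pinning model whose return times have law proportional to $e^{-n^\gamma}$. For $\gamma<1/2$ the critical exponent of the free energy was known only to lie between $2(1-\gamma)$ and $(1-\gamma)/\gamma$. We prove that at strong disorder it is $(1+o(1))/\sqrt\gamma$ as $\gamma\to0$, for a class of disorders that contains the Gaussian and exponential laws. We also show that, at the critical point, the gaps between contacts have a power tail with exponent $(1+o(1))\sqrt\gamma$. The proof is a renormalization of the model itself, controlled on all scales.

## 1. Set-up and Results

A pinning model is obtained from a renewal process by attaching a random reward to each site that it visits. When the mean reward crosses a critical value, the visits acquire a positive density. A central problem of the subject is to find how the disorder changes the exponents of this transition [G].

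Torri [T] considered stretched-exponential return times together with rewards of infinite mean. He showed that, if the strength of the disorder is sent to zero at the right speed, the contact set is decided by a competition between the energy of the largest rewards and the entropy $\sum(\text{gap})^\gamma$.

We keep this type of renewal process, but we fix the strength of the disorder and take light tails, so that a transition occurs. The same competition then reappears at large scales, with clusters of contacts in the role of the large rewards. For small $\gamma$ we follow it accurately enough to find the critical exponent.

### 1.1. The Pinning Model

Let $\gamma\in(0,1)$ and let $(\tau,\mathrm P)$ be the renewal process with $\tau_0=0$ and $\mathrm P(\tau_1=n)=e^{-n^\gamma}/C_\gamma$, $n\ge1$. Given a disorder $(\omega,\mathbb P)$, $\beta>0$ and $h\in\mathbb R$, define

$$\frac{d\mathrm P^\omega_{\beta,h,N}}{d\mathrm P}(\tau)=\frac1{Z^\omega_{\beta,h,N}}\exp\Big(\sum_{n=1}^N(\beta\omega_n+h)\mathbf 1(n\in\tau)\Big)\mathbf 1(N\in\tau).$$

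**Assumption 1.1.** The $\omega_n$ are i.i.d. and integrable. The function $R(x)=-\log\mathbb P(\omega_1>x)$ is finite for all $x$. On some half-line $[x_*,\infty)$ it is $C^2$, with $R'>0$ and $R''\ge0$, and $R''/(R')^2\to0$ at infinity.

The reference examples are the Gaussian and exponential laws. By the superadditive ergodic theorem the free energy

$$F(\beta,h)=\lim_{N\to\infty}N^{-1}\log Z^\omega_{\beta,h,N}$$

exists a.s. and in $L^1$. It is finite, non-negative, convex and non-decreasing in $h$. The critical point is $h_c=\sup\{h:F(\beta,h)=0\}$.

### 1.2. Main Results

Without disorder the transition is of first order. Lacoin [L] proved that it remains so for $\gamma>1/2$, and that disorder rounds it for $\gamma\le1/2$. Write $F(\beta,h_c+v)\approx v^\nu$. For $\gamma<1/2$, under suitable hypotheses on the disorder and up to logarithms, his bounds read

$$2(1-\gamma)\le\nu\le(1-\gamma)/\gamma .$$

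The first is the analogue of the smoothing inequality of [GT]. We know of no earlier improvement of either bound. Our first result shows that neither has the right order as $\gamma\to0$.

**Theorem 1.2.** *For every $\varepsilon\in(0,1)$ there is $\gamma_0>0$ with the following property. For $\gamma<\gamma_0$ and any disorder satisfying Assumption 1.1, there is $\beta_0$ such that, for every $\beta\ge\beta_0$, the point $h_c$ is finite and*

$$v^{(1+\varepsilon)/\sqrt\gamma}\le F(\beta,h_c+v)\le v^{(1-\varepsilon)/\sqrt\gamma}\qquad\text{for all small }v>0.$$

Thus disorder turns a first-order transition into one of arbitrarily high, but finite, order.

The second result concerns the contact set. Let $\pi_{h,N}(\ell)$ be the mean number of gaps $\tau_i-\tau_{i-1}\ge\ell$ in $[0,N]$, divided by the mean number of all gaps in $[0,N]$. Both means are taken under $\mathrm P^\omega_{\beta,h,N}$ and then over $\omega$.

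**Theorem 1.3.** *In the setting of Theorem 1.2, for all large $\ell$,*

$$\ell^{-(1+\varepsilon)\sqrt\gamma}\le\liminf_{h\downarrow h_c}\liminf_{N\to\infty}\pi_{h,N}(\ell)\le\limsup_{h\downarrow h_c}\limsup_{N\to\infty}\pi_{h,N}(\ell)\le\ell^{-(1-\varepsilon)\sqrt\gamma}.$$

**Remark 1.4.** The parameters $\gamma$ and $\beta$ are fixed while $h\downarrow h_c$. We do not prove that $\log F(\beta,h_c+v)/\log v$ converges for fixed $\gamma$, and we do not treat small $\beta$.

Let us describe the mechanism. We follow the law of the best cluster in a block of length $e^{t/\sqrt\gamma}$. After a tilt and a rescaling, its energy has a density $\mu_t(\xi)$ which, as $\gamma\to0$, solves

$$\partial_t\mu=\partial_\xi\mu-\xi\mu+\mu*\mu,\qquad\xi>0.\tag{1.1}$$

At $h_c$ this density stays forever near the fixed point $\mu\equiv1$. This fixed point has one unstable direction, with eigenvalue $1$, which is the origin of the constant in our theorems. To read the exponent we use the convexity of $F$ in the costs of the gaps. It lets us replace infinitesimal perturbations by a chain of finite ones.

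Without the term $-\xi\mu$, equation (1.1) is that of Derrida and Retaux [DR], who also found its exponential solutions. See [HMP] for a related solvable model, and [CDDHLS] for the free energy of their recursive model. The picture of merging clusters goes back to the non-rigorous renormalizations of [TC, M]. We also use the rare-stretch strategy of [BG, GT], and moment bounds in the spirit of [DGLT].

### 1.3. Organization of the Paper

Section 2 compares two consecutive scales, and Section 3 derives (1.1). Section 4 shows that the critical model stays near the fixed point. Theorems 1.2 and 1.3 are proved in Section 5, and Section 6 lists open questions. The Appendix contains the stability analysis of (1.1).

## 2. Energy & entropy

### 2.1. The Disorder

Set

$$S=\gamma^{-1/2},\quad B=\lceil e^{\sqrt S}\rceil,\quad s=\log B,\quad\Delta=s/S,\quad J=\lceil\Delta^{-1}\log S\rceil .$$

For large $\ell$ define $x_\ell\ge x_*$ by $\mathbb P(\omega_1>x_\ell)=\gamma/\ell$. Let $\ell_0$ be the smallest multiple of $B^J$ for which $x_\ell$ is defined and $\gamma\ell^\gamma R'(x_\ell)\ge\beta$. To each *level* $j\ge-J$ we attach a length, a cost, an energy unit and a threshold:

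$$\ell_j=B^j\ell_0,\qquad\varphi_j=\ell_j^\gamma,\qquad u_j=\gamma\varphi_j,\qquad\zeta_j=\varphi_j-su_j .$$

We replace $h$ by the parameter $\lambda$ defined by

$$w_n:=\beta\omega_n+h-\log C_\gamma=\varphi_0+\beta(\omega_n-x_{\ell_0})+\lambda u_0 .$$

Since $(1/R')'\to0$, we have $R'(x+z/R'(x))/R'(x)\to1$ as $x\to\infty$, locally uniformly in $z$. Hence, for fixed $\gamma$ and $\beta\to\infty$, we have $\ell_0\to\infty$ and $u_0R'(x_{\ell_0})/\beta\to1$. Using also the convexity of $R$, we choose $\beta_0$ so that, for $\beta\ge\beta_0$ and $|\lambda|\le3$,

$$\begin{aligned}\mathbb P(w_1>\varphi_0+u_0z)&\le(\gamma/\ell_0)\,e^{\lambda-z+\gamma^2|z-\lambda|}&&(z\ge-2S^2),\\ \mathbb P(w_1>\varphi_0+u_0z)&\ge(1-\gamma)(\gamma/\ell_0)\,e^{\lambda-z}&&(|z|\le2S^2),\end{aligned}\tag{2.1}$$

$$\ell_{-J}\ge B,\qquad\log(8\ell_j\ell_{j+1})\le\gamma^2u_j\quad(j\ge-J).\tag{2.2}$$

It is enough to prove the theorems along an arbitrary sequence of models with $\gamma\to0$ and $\beta\ge\beta_0$, in which the law of the disorder may vary. Unless stated otherwise, limits, $o(1)$ and "eventually" refer to this sequence, and constants $C,c$ do not depend on the model.

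### 2.2. The Energy

We shall perturb the cost of long gaps. A *reward* is a function $r$ on $\mathbb N$ that vanishes on $[1,\ell_0)$, is constant on each $[\ell_j,\ell_{j+1})$, and has finitely many jumps. For a finite set $I\subset\mathbb Z$ put

$$\mathcal H(I)=\sum_{n\in I}w_n-\sum_{g\text{ gap of }I}\big(g^\gamma-r(g)\big).$$

Let $F(h,r)$ be the limit of $N^{-1}\log\sum e^{\mathcal H(I)}$, where the sum runs over the sets with $\min I=0$ and $\max I=N$. It is non-negative, convex and non-decreasing in $(h,r)$, and $F(h,0)=F(\beta,h)$. Define

$$H_\ell(m,n)=r(\ell)+\log\sum e^{\mathcal H(I)},$$

where the sum runs over the sets with $\min I=m$, $\max I=n$ and all gaps smaller than $\ell$. The energy of a block is described by the two variables

$$X_j^-=\max_{0\le m\le n<\ell_j}H_{\ell_j}(m,n),\qquad X_j^+=\sup_{0\le m<\ell_j,\ n\ge m}\Big[H_{\ell_j}(m,n)+\frac{3u_j(n-m)}{\ell_j}\Big].$$

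Clearly $X_j^-\le X_j^+$. Adding to $r$ a jump at $\ell_j$ translates both variables by the size of the jump.

### 2.3. The entropy

A *step* is a triple $(\ell,L,U)$. It is either an ordinary step $(\ell_j,\ell_{j+1},u_j)$ or the first step $(1,\ell_{-J},u_{-J})$. Put $M=L/\ell$, suppose that $r$ is constant on $[\ell,L]$, and write $X^\pm_{\rm new}$ for the block variables at length $L$. Let

$$V(m,n)=H_\ell(m,n)+3U(n-m)/\ell,\qquad X(\iota)=\sup\{V(m,n):\lfloor m/\ell\rfloor=\iota,\ n\ge m\}.$$

Each $X(\iota)$ has the law of $X_j^+$, or of $w_1$ in the first step. A value is *active* if it exceeds $\ell^\gamma-sU$. Define the costs

$$c(d)=\big((d-1)\vee1\big)^\gamma\ell^\gamma+U\max\Big\{\frac{d-1}M-7,\,-\frac{6(d+1)}M\Big\}-\gamma^2U,$$

$$c_0(\iota)=U\Big(s-16+\frac{\iota-M}M\Big)\mathbf 1(\iota\ge M),$$

and the variables

$$Y_0=\sup_{0\le m<L,\ n\ge m}\Big[H_\ell(m,n)+\frac{6U(n-m)}L\Big],\qquad Y_1=\sup_{\iota\ge0}\Big[X(\iota)-U\Big(s-16+\frac{(\iota-M)_+}M\Big)\Big],$$

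$$Y_2=\sup\Big[\sum_{i\le k}V(m_i,n_i)-\sum_{i<k}c(\iota_{i+1}-\iota_i)-c_0(\iota_1)\Big].$$

The last supremum is over $k\ge2$ and disjoint intervals $[m_i,n_i]$ with active values $V(m_i,n_i)$, whose indices $\iota_i=\lfloor m_i/\ell\rfloor$ satisfy $0\le\iota_1<\dots<\iota_k$.

**Lemma 2.1.** *Eventually $X^+_{\rm new}\le\gamma^2U+\max\{Y_0,Y_1,Y_2\}$. This remains true if the left side is computed at $h+v$, with $0\le v\le\min\{U/L,1/2\}$.*

*Proof.* Fix $0\le m<L$ and $n\ge m$. Cut a set contributing to $H_L(m,n)$ at its gaps of length at least $\ell$. We obtain $k$ pieces $[m_i,n_i]$, of lengths $l_i=n_i-m_i$, separated by gaps $g_i\in[\ell,L)$. Put $D_i=m_{i+1}-m_i=l_i+g_i$ and

$$\tilde c(D)=D^\gamma+U\max\{D/L-7,-6D/L\}-\gamma^2U,\qquad\mathcal V=\sum_{i\le k}V(m_i,n_i)-\sum_{i<k}\tilde c(D_i).$$

The derivative of $x^\gamma$ is at most $U/\ell$ on $[\ell,\infty)$, so $g_i^\gamma+Ul_i/\ell\ge D_i^\gamma$. Since $l_i\ge(D_i-L)_+$ and $M\ge7$, we also have

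$$Ul_i/\ell-6UD_i/L\ge U\max\{D_i/L-7,-6D_i/L\}.$$

Therefore

$$\sum_{i\le k}H_\ell(m_i,n_i)-\sum_{i<k}g_i^\gamma+\frac{6U(n-m)}L\le\mathcal V+\gamma^2U-\sum_{i\le k}\Big(\gamma^2U+\frac{Ul_i}\ell\Big).$$

Exponentiate and sum over the $l_i$ and $g_i$. By (2.2), the last sum in the exponent produces a factor at most $(2\ell Le^{-\gamma^2U})^k\le4^{-k}$. The term $k=1$ is at most $e^{Y_0}$. Hence

$$H_L(m,n)+6U(n-m)/L\le\gamma^2U+\max\{Y_0,\sup_{k\ge2}\mathcal V\}-1/2 .$$

The slope in the definition of $X^+_{\rm new}$ is at most $4U/L$, and raising $h$ by $v$ adds at most $v(n-m+1)$. It remains to prove that $\mathcal V\le\max\{Y_1,Y_2\}$ when $k\ge2$.

For $D,D'\ge\ell$, concavity gives $(D+D')^\gamma\le D^\gamma+D'^\gamma-\ell^\gamma+U$. Also $z-7\le\max\{z-7,-6z\}\le z$ for $z\ge0$. Thus

$$\tilde c(D+D')\le\tilde c(D)+\tilde c(D')-\ell^\gamma+16U,\qquad\tilde c(D)\ge\ell^\gamma-8U+UD/L .$$

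Consequently, deleting an inactive piece raises $\mathcal V$ by at least $(s-16)U$. Deleting an inactive first piece raises it by a further $UD_1/L$.

Delete all inactive pieces other than the first. Then delete the first if it is inactive and not alone. In that case the new first index $\iota$ satisfies $D_1/L\ge(\iota-M)_+/M$. If one piece remains, the original value is at most $Y_1$. Otherwise it is at most $Y_2$, because $\tilde c(D_i)\ge c(\iota_{i+1}-\iota_i)$. ∎

### 2.4. The Energy-entropy

We need the following functional form of the van den Berg–Kesten inequality [BK].

**Lemma 2.2.** *Fix $\iota_1,\dots,\iota_k$, and let $\Phi\ge0$ be non-decreasing in each variable. Then*

$$\mathbb E\sup\Phi\big(V(m_1,n_1),\dots,V(m_k,n_k)\big)\le\mathbb E\,\Phi(X^{(1)},\dots,X^{(k)}).$$

*Here the supremum is over disjoint intervals with $\lfloor m_i/\ell\rfloor=\iota_i$, and the $X^{(i)}$ are independent copies of $X(0)$.*

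*Proof.* By monotone convergence we may use finitely many sites. We give each of the $k$ intervals its own copy of the disorder, one site at a time.

As a function of $\omega_n$, the supremum is $\max\{\Phi_0,\Phi_1(\omega_n),\dots,\Phi_k(\omega_n)\}$. Here $\Phi_i$ collects the configurations in which $n$ lies in the $i$-th interval, and $\Phi_0$ those in which it lies in none. The $\Phi_i$ are non-decreasing, so

$$\mathbb P\big(\max_i\Phi_i(\omega_n)\le x\big)=\min_i\mathbb P\big(\Phi_i(\omega_n)\le x\big)\ge\prod_i\mathbb P\big(\Phi_i(\omega_n)\le x\big).$$

Thus each replacement increases the expectation. At the end we drop the disjointness constraint. ∎

Call $\Psi\ge0$ *admissible* if it is non-decreasing, left-continuous, and zero on $(-\infty,\ell^\gamma-sU+\gamma^2U]$. Let $X,X'$ be independent copies of $X(0)$. For $\theta>0$ put

$$A=\mathbb E[e^{\theta X};X\text{ active}],\qquad W=\sum_{d\ge1}e^{-\theta c(d)},$$

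$$\Pi(\Psi)=\sum_{\iota\ge0,\ d\ge1}\mathbb E\big[\Psi(X+X'-c(d)-c_0(\iota)+\gamma^2U);\ X,X'\text{ active}\big].$$

**Lemma 2.3.** *Let $\theta U\ge1/2$ and $AW\le1/2$, and let $\Psi(x)\le e^{\theta x}$ be admissible. Eventually $\Pi(\Psi)\le2e^{\theta\gamma^2U}MA^2W$ and*

$$\mathbb E\Psi(X^+_{\rm new})\le M\,\mathbb E\Psi(X+\gamma^2U)+\Pi(\Psi)+e^{\theta\gamma^2U}MA\big(Ce^{-\theta U(s-16)}+4(AW)^2\big).\tag{2.3}$$

*The left side may be computed at $h+v$, with $v$ as in Lemma 2.1. The first term on the right may be replaced by*

$$\mathbb E\Psi(X^-_{\rm new}+\gamma U)+3\sqrt M\,e^{\theta\gamma^2U}A.\tag{2.4}$$

*Proof.* Apply Lemma 2.1 and bound each supremum by a sum. Since $Y_0\le\max_{\iota<M}X(\iota)$, the variable $Y_0$ gives the first term. The variable $Y_1$ gives the term containing $C$.

For $Y_2$ use Lemma 2.2 and $\sum_\iota e^{-\theta c_0(\iota)}\le2M$. The case $k=2$ gives $\Pi(\Psi)$, and each $k\ge2$ contributes at most $2e^{\theta\gamma^2U}MA^kW^{k-1}$.

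To obtain (2.4), split the intervals in $Y_0$ into three classes.

- If $n-m>\sqrt M\ell$, the value is at most $V(m,n)-2U\sqrt M$.
- If $m\ge L-\sqrt M\ell$, the interval starts in one of at most $\sqrt M+1$ blocks.
- Every other interval lies in $[0,L)$, and its value is at most $X^-_{\rm new}+6U/\sqrt M$.

The first two classes give the second term of (2.4), and the third gives the first term. ∎

From the definition of $c(d)$, for $\theta U\ge1/2$,

$$W\le e^{8\theta U}\sum_{d\ge1}\exp\Big(-\theta\ell^\gamma\big((d-1)\vee1\big)^\gamma-\frac d{2M}\Big).\tag{2.5}$$

In an ordinary step $d^\gamma\ell^\gamma\ge\ell^\gamma+U\log d$. If also $\theta U\ge1-1/s$, this gives

$$W\le Cs\,e^{8\theta U-\theta\ell^\gamma}.\tag{2.6}$$

For the part of $W$ with $d\notin[s,B/s]$, the factor $s$ in (2.6) may be replaced by $\log s$.

The lower bound is simpler.

**Lemma 2.4.** *Let $M=B^k$, and let $r$ be constant on $[\ell_j,\ell_{j+k}]$. Let $X,X'$ be independent copies of $X_j^-$, and let $p=\mathbb P(X>x)$. For every non-decreasing $\Psi\ge0$,*

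$$\mathbb E\Psi(X^-_{j+k})\ge(1-Mp)\Big\{M\,\mathbb E[\Psi(X);X>x]+\sum_{d=2}^{M-1}(M-d)\,\mathbb E\big[\Psi\big(X+X'-(d+1)^\gamma\varphi_j\big);X,X'>x\big]\Big\}.$$

*Proof.* Consider the disjoint events that exactly one, or exactly two, of the $M$ sub-blocks have energy above $x$. In the second case, join the two clusters by one gap. ∎

## 3. Convergence

For each model of the sequence choose a reference level $j_*\ge0$. The level $j$ has *time* $(j-j_*)\Delta$, and a real time $t$ refers to the level $j=j_*+\lfloor t/\Delta\rfloor$. Energies are measured by

$$y(x)=\frac{x-\varphi_{j_*}}{Su_{j_*}}.$$

Our main objects are the tilted measures

$$\nu_t^\pm(dy)=S\frac{\ell_{j_*}}{\ell_j}\,\mathbb E\big[e^{Sy(X_j^\pm)};\ y(X_j^\pm)\in dy,\ X_j^\pm>\zeta_j\big].$$

We write $\|\nu\|_q=\int e^{-qy}\nu(dy)$. Uniformly for $|t|\le2\log S$,

$$S\,y\big((\ell_{j_*}e^{St})^\gamma\big)=S^2(e^{t/S}-1)=St+t^2/2+o(1).\tag{3.1}$$

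In particular $\nu_t^\pm$ is carried by $y>t-O(\Delta)$.

Let $\hat\mu_j$ be the measure $\nu_0^+$ obtained when $j$ itself is the reference level. A direct expansion shows that, for bounded $t$,

$$\hat\mu_j\text{ is the image of }e^{-t^2/2-t(y-t)+o(1)(1+|y|)}\nu_t^+(dy)\text{ under an affine map tending to }y\mapsto y-t.\tag{3.2}$$

The same rule changes the reference level for $\nu^-$.

### 3.1. The limit equation

We consider measures $\nu_t$ on $(t,\infty)$ such that, for $t'<t$ and $\chi\in C_c(t,\infty)$,

$$\nu_t(\chi)=\nu_{t'}(\chi)+\int_{t'}^te^{-\sigma^2/2}\iint\chi(y+y'-\sigma)\,\nu_\sigma(dy)\nu_\sigma(dy')\,d\sigma.\tag{3.3}$$

On each compact time interval we require $\|\nu_t\|_q$ to be bounded for some $q$. By Gronwall's lemma in weighted total variation, a solution is determined by its initial value. For

$$\mu_t(d\xi)=e^{-t^2/2-t\xi}\nu_t(t+d\xi),$$

equation (3.3) is the weak form of (1.1).

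Substitution shows that $\mu_t=a(t)e^{-b(t)\xi}d\xi$ is a solution when

$$a'=-ab,\qquad b'=1-a.\tag{3.4}$$

We call these the *exponential solutions*. For them $\nu_t$ is a multiple of $e^{(t-b(t))y}dy$, and $t-b(t)$ is increasing.

The variable $x=\log a$ satisfies $x'=-b$ and $x''=e^x-1$, so $b^2/2+\log a-a$ is conserved. The point $(a,b)=(1,0)$ is a saddle, with stable manifold

$$b=\operatorname{sgn}(x)\sqrt{2(e^x-x-1)}=x+O(x^2).\tag{3.5}$$

Points with larger $b$ are *subcritical*: their orbit satisfies $a\to0$ and $b\to+\infty$. Points with smaller $b$ are *supercritical*: $a$ diverges in finite time, with $b<0$ near that time.

For $\lambda\in\mathbb R$, consider the orbit that comes from $x=-\infty$ with conserved quantity $\lambda$. Choose its time origin so that $t-b(t)\to0$ as $t\to-\infty$, and let $\nu^\lambda$ be the corresponding solution. Then $\nu_t^\lambda\to e^\lambda dy$ as $t\to-\infty$. This orbit is subcritical for $\lambda<-1$, tends to $(1,0)$ for $\lambda=-1$, and is supercritical for $\lambda>-1$.

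### 3.2. Convergence Results

Fix $q$ and take $\theta=(1-q/S)/u_{j_*}$, so that $e^{\theta(x-\varphi_{j_*})}=e^{(S-q)y(x)}$. For a level $j$ with time $t$, put

$$\mathsf A_j=\|\nu_t^+\|_q,\qquad\langle\Psi\rangle_j=S(\ell_{j_*}/\ell_j)\,\mathbb E\Psi(X_j^+).$$

By (2.6) and (3.1), $AW\le C\Delta e^{qt-t^2/2}\mathsf A_j$ for $|t|\le\log S+1$. As long as this bound is at most $1/2$, Lemma 2.3 gives, for admissible $\Psi\le e^{(S-q)y}$,

$$\langle\Psi\rangle_{j+1}\le\langle\Psi(\cdot+\gamma^2u_j)\rangle_j+Ce^{-s/2}\mathsf A_j+C\Delta e^{qt-t^2/2}\mathsf A_j^2.\tag{3.6}$$

Take $\Psi=e^{(S-q)y}\mathbf 1(x>\zeta_{j+1})$. On bounded time intervals we get

$$\mathsf A_{j+1}\le(1+o(\Delta))\mathsf A_j+C\Delta\mathsf A_j^2.\tag{3.7}$$

Hence a bound $\mathsf A_j\le K$ persists, with $2K$ in place of $K$, for a positive time that depends only on $K$, $q$ and the time interval.

**Proposition 3.1.** *Suppose that $r$ is constant over the times $[t_0,t_1]$, and that $\sup_{t\in[t_0,t_1]}\|\nu_t^+\|_q$ is bounded along the sequence. Then the following hold along a subsequence.*

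1. *For each $t\in(t_0,t_1]$, the measures $\nu_t^+$ and $\nu_t^-$ converge vaguely on $(t,\infty)$ to the same limit $\nu_t$, and $\nu$ solves (3.3). If $\nu_{t_0}^\pm$ have a common limit, it is the initial value of $\nu$.*
2. *If the measures $\nu_t$ have no atoms, then $e^{-q'y}\nu_t^+\to e^{-q'y}\nu_t$ weakly on $\mathbb R$ for all $q'>q$ and $t\in(t_0,t_1]$.*

*These conclusions also hold along times converging to $t$.*

*Proof.* For $0\le\chi\in C_c(t,\infty)$ we use the admissible function

$$\Psi(x)=\int_{-\infty}^{y(x)}Se^{Sz}\chi(z)\,dz .$$

We have $\Psi=e^{Sy}\chi_S(y)$, with $e^{qy}(\chi_S-\chi)\to0$ uniformly. This remains true if $\Psi$ is translated by at most $\gamma u_{j_*}$, which exceeds the sum of the translations $\gamma^2u_j$ over $O(1/\Delta)$ steps.

Consider $\Pi(\Psi)$ at a level with time $\sigma$. If $X,X'$ have coordinates $y,y'$, the argument of $\Psi$ has coordinate $y+y'-z$, where $z=y(c(d)+c_0(\iota)-\gamma^2u_j)$. For $\iota<B$ and $s\le d\le B/s$, relation (3.1) gives

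$$Sz=S\sigma+\sigma^2/2+\log d+o(1).$$

The sum of $1/d$ over this range is $(1+o(1))s$. So these terms contribute to $\langle\Psi\rangle_{j+1}$ the amount

$$\Delta e^{-\sigma^2/2}\iint\chi(y+y'-\sigma)\,d\nu_\sigma^+d\nu_\sigma^++o(\Delta).$$

The other terms of $\Pi(\Psi)$ contribute $O(S^{-1}\log s+e^{-s/2})=o(\Delta)$. The last term of (2.3) is also $o(\Delta)$. Iterating, for $t_0\le t'<t$,

$$\nu_t^+(\chi)\le\nu_{t'}^+(\chi)+\int_{t'}^te^{-\sigma^2/2}\iint\chi(y+y'-\sigma)\,d\nu_\sigma^+d\nu_\sigma^+\,d\sigma+o(1).\tag{3.8}$$

Next take $\delta>0$ such that $\chi$ vanishes on $(-\infty,t+\delta]$. At time $\sigma$ apply Lemma 2.4 with $M=B$ and $y(x)=\sigma+\delta$. The moment bound gives $p\le Ce^{-\delta S}$, so the product of the factors $1-Bp$ tends to one. The same computation yields

$$\nu_t^-(\chi)\ge\nu_{t'}^-(\chi)+\int_{t'}^te^{-\sigma^2/2}\iint_{y,y'>\sigma+\delta}\chi(y+y'-\sigma)\,d\nu_\sigma^-d\nu_\sigma^-\,d\sigma-o(1).\tag{3.9}$$

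Finally, $X_j^-\le X_j^+$ and (2.4) show that $\nu_t^+(\chi)-\nu_t^-(\chi)\to0$ for $t>t_0$.

All these errors are uniform in time. Thus $t\mapsto\nu_t^\pm(\chi)$ is Lipschitz up to $o(1)$, and a diagonal argument gives common vague limits $\nu_t$. These increase with $t$ on their common domain, so altogether they have only countably many atoms.

It remains to exclude mass at the moving boundary. Let $2\delta<\eta$. Take $\chi\le1$ equal to one on $[\sigma-\delta,\sigma+\delta]$ and supported in $(\sigma-2\delta,\sigma+2\delta)$. Iterate (3.6) for $\Psi\mathbf 1(x>\zeta_j)$, where $j$ has time $\sigma$. This gives

$$\limsup\nu_\sigma^+\big((-\infty,\sigma+\delta]\big)\le\nu_{\sigma-\eta}\big([\sigma-2\delta,\sigma+2\delta]\big)+C\eta .$$

If $\sigma$ is not one of the atoms, the right side vanishes as $\delta\to0$ and then $\eta\to0$. We may therefore pass to the limit in (3.8) and (3.9) by dominated convergence, which proves (1). The same estimate and the moment bound prove (2). ∎

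**Corollary 3.2.** *Let $\nu$ be an exponential solution on $[t_0,t_1]$, and let $r$ be constant over these times. Suppose that $\nu_{t_0}^\pm\to\nu_{t_0}$ vaguely on $(t_0,\infty)$, with $\|\nu_{t_0}^+\|_{q_0}$ bounded. Then the conclusions of Proposition 3.1 hold along the whole sequence, with limit $\nu$, for every $q'>\max\{q_0,t_1-b(t_1)\}$.*

*In particular, if $b(t_1)>-1$ and $q_0<t_1+1$, then at time $t_1$ we have $e^{-\xi}\hat\mu_j\to e^{-\xi}\mu_{t_1}$ weakly.*

*Proof.* Choose $q_1$ strictly between $\max\{q_0,t_1-b(t_1)\}$ and $q'$. The moments $\|\nu_t\|_q$ are uniformly bounded for $t\in[t_0,t_1]$ and $q\in[q_1,q']$.

By (3.7), Proposition 3.1 applies on a short initial interval with exponent $q_1$. By uniqueness the limit is $\nu$, and the moments of any slightly larger exponent converge. We restart from the end of this interval. The lengths of the successive intervals are bounded below, so finitely many restarts, each with a small increase of the exponent, reach $t_1$. The last assertion follows from (3.2). ∎

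### 3.3. The first levels

**Proposition 3.3.** *Let $j_*=0$, $r=0$ and $\lambda\to\lambda_0\in[-2,0]$. There is $t_0<0$ such that $\nu_{t_0}^\pm\to\nu_{t_0}^{\lambda_0}$ vaguely and $\|\nu_{t_0}^+\|_1$ is bounded.*

*Proof.* In the first step take $\theta=(1-\gamma)/u_0$. By (2.1), $A\le Ce^{\theta\varphi_0}/\ell_0$. Bound (2.5) by an integral and substitute $d=\ell_0e^{St}$:

$$W\le CS\ell_0e^{-\theta\varphi_0}\int_{\mathbb R}\exp\Big(St-(S^2-1)(e^{t/S}-1)-\tfrac12e^{S(t+J\Delta)}\Big)dt.$$

The function $St-(S^2-1)(e^{t/S}-1)$ is concave. At $t=-J\Delta$ its value is $-(J\Delta)^2/2+o(1)$ and its slope lies in $[1,S]$. Bounding it by its tangent there gives

$$AW\le CSe^{-(\log S)^2/2}.$$

Let $j\le0$. Let $\Psi\le e^{(S-1)y}$ be non-decreasing, left-continuous, non-negative and zero on $(-\infty,\zeta_j]$. Then $\Psi\le CSe^{\theta(x-\varphi_0)}$. Hence the last two terms of (2.3) in the first step contribute at most $CS^2(e^{-s/2}+AW)=o(1)$ to $\langle\Psi\rangle_{-J}$.

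For the following steps use (3.6) with $q=1$. As long as its hypothesis holds,

$$\langle\Psi\rangle_j\le S\ell_0\,\mathbb E\Psi(w_1+\gamma u_0)+o(1)+C\sum_{i=-J}^{j-1}\Big(e^{-s/2}\mathsf A_i+\Delta e^{i\Delta-(i\Delta)^2/2}\mathsf A_i^2\Big).\tag{3.10}$$

For $\Psi=e^{(S-1)y}\mathbf 1(x>\zeta_j)$, the first term is at most $C_2e^{-j\Delta}$ by (2.1), with $C_2\ge1$. If $t_0$ is a sufficiently negative constant, induction on $j$ gives $\mathsf A_j\le2C_2e^{-j\Delta}$ for all $j\Delta\le t_0$. Indeed, the sum in (3.10) is then at most

$$o(1)+C\int_{-\infty}^{j\Delta}e^{-\sigma-\sigma^2/2}d\sigma,$$

and the hypothesis of (3.6) holds.

By Proposition 3.1, every subsequence has a further subsequence with a limit $\nu$ on $(-\infty,t_0]$, and $\|\nu_t\|_1\le Ce^{-t}$. Use (3.10), the inequality $X_j^-\ge\max_{0\le n<\ell_j}w_n$, and (2.1). For $0\le\chi\in C_c(t,\infty)$ they give

$$0\le\nu_t(\chi)-e^{\lambda_0}\int\chi\le C_\chi\int_{-\infty}^te^{-\sigma-\sigma^2/2}d\sigma .$$

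Thus $\nu$ and $\nu^{\lambda_0}$ both solve (3.3) with $t'=-\infty$ and initial value $e^{\lambda_0}dy$. Their distance $D(t)=\int e^{-y}\,d|\nu_t-\nu_t^{\lambda_0}|$ satisfies

$$D(t)\le Ce^{-t},\qquad D(t)\le C\int_{-\infty}^te^{-\sigma^2/2}D(\sigma)\,d\sigma .$$

Hence $D=0$. ∎

## 4. Concentration near the fixed point

### 4.1. Two finite-volume criteria

In the next two lemmas $r$ is constant on $[\ell_j,\infty)$ and $\gamma$ is small.

**Lemma 4.1.** *There is $c_1>0$ such that $\|\hat\mu_j\|_1\le c_1$ implies $F(h+v,r)=0$ for some $v>0$.*

*Proof.* Fix $\theta=(1-1/S)/u_j$, and fix $v$ as allowed in Lemma 2.1 for the step starting at level $j$. Let $A_k,W_k$ be the quantities of Lemma 2.3 at level $k$, computed at $h$ for $k=j$ and at $h+v$ for $k>j$. Put $\alpha_k=A_k/\ell_k$. As long as $A_kW_k\le1/2$,

$$\alpha_{k+1}\le e^{\theta\gamma^2u_k}\alpha_k\big(1+Ce^{-\theta u_k(s-16)}+4A_kW_k\big).$$

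We have $\gamma^2\sum_{j\le i<k}u_i\le u_k$ and $\sum_{k\ge j}e^{-\theta u_k(s-16)}=o(1)$. With $t=(k-j)\Delta$, the bound (2.6) and $e^{t/S}-1\ge t/S+t^2/(2S^2)$ give

$$\ell_kW_ke^{\theta u_k}\le Cs\,\ell_je^{-\theta\varphi_j}e^{2t-t^2/4}.$$

Summing over $k$ yields

$$\sum_{k\ge j}\alpha_j\ell_kW_ke^{\theta u_k}\le CSe^{-\theta\varphi_j}A_j=C\|\hat\mu_j\|_1 .$$

If $c_1$ is small, induction now gives $\alpha_k\le3\alpha_je^{\theta u_k}$ for all $k\ge j$. Hence, at $h+v$,

$$\mathbb P(X_k^+>\zeta_k)\le\ell_k\alpha_ke^{-\theta\zeta_k}\to0\qquad(k\to\infty).$$

Since $X_k^+\ge H_{\ell_k}(0,\ell_k-1)$ and $\zeta_k/\ell_k\to0$, the free energy vanishes. ∎

For the opposite criterion put $\xi=(X_j^--\varphi_j)/(Su_j)$ and

$$\Gamma_j=S\,\mathbb E\big[e^{S(\xi\wedge2)};\xi>1\big].$$

**Lemma 4.2.** *There is $C_1$ such that $\Gamma_j\ge C_1$ implies $F(h,r)\ge c_\gamma\ell_j^{\gamma-1}$, where $c_\gamma>0$ depends only on $\gamma$.*

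*Proof.* Suppose first that $\Gamma_j\le S^4$. Divide $(1,2]$ into eight equal intervals. For one of them, say $(y_0,y_0+1/8]$, the event that it contains $\xi\wedge2$ contributes at least $\Gamma_j/8$.

Apply Lemma 2.4 with the threshold $\xi>y_0$ and with $k=\lfloor(y_0-3/4)/\Delta\rfloor$. Then $Mp\le S^3e^{-3S/4}$. Keep only the pairs with $Me^{-S/8}\le d\le M/2$ whose capped values $\xi_1,\xi_2$ lie in the chosen interval.

With these capped energies, the joined cluster has at level $j+k$ a coordinate $\xi'\in(1,2)$, and $e^{S\xi'}\ge c\,e^{S(\xi_1+\xi_2)}/(dM)$. Therefore

$$\Gamma_{j+k}\ge cS\sum_d\frac1d\Big(\frac{\Gamma_j}{8S}\Big)^2\ge c'\,\Gamma_j^2 .$$

Take $C_1=\max\{1,2/c'\}$. After a number of levels bounded in terms of $\gamma$, we reach a level where $\Gamma>S^4$. We may thus assume that $\Gamma_j>S^4$.

Integration by parts then gives $z\in[1,2]$ with $p:=\mathbb P(\xi>z)\ge S^2e^{-Sz}/2$. Join the optimal clusters of all even-numbered blocks with $\xi>z$. Each has energy at least $\varphi_j(1+z/S)$. By Jensen's inequality, the mean cost of a joining gap is at most

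$$\varphi_j(3/p)^\gamma\le\varphi_j(6\gamma)^\gamma e^{z/S}\le\varphi_j(1+z/S)(6e^2\gamma)^\gamma .$$

The mean gain per selected block is thus at least $\gamma\varphi_j$. The law of large numbers gives $F\ge\gamma\varphi_j\,p/(2\ell_j)$. ∎

**Corollary 4.3.** *Suppose that at some fixed time $\nu^\pm$ converge to an exponential solution, with $\|\nu^+\|_q$ bounded for some $q$, and that $r$ is constant from then on.*

1. *If the solution is subcritical, then eventually $F(h+v,r)=0$ for some $v>0$.*
2. *If it is supercritical, then eventually $F(h,r)\ge c\,\ell_{j_*}^{\gamma-1}$, where $c>0$ depends only on $\gamma$ and on the solution.*

*Proof.* In the first case $\|\mu_t\|_1=a/(1+b)\to0$. In the second, $\mu_t((1,2))$ exceeds $C_1$ before the blow-up time. Apply Corollary 3.2, and then Lemma 4.1 or Lemma 4.2. ∎

### 4.2. The critical trajectory

Let $\operatorname{dist}(\mu)$ be the bounded-Lipschitz distance between $e^{-\xi}\mu(d\xi)$ and $e^{-\xi}\mathbf 1(\xi>0)d\xi$. It metrizes weak convergence, and $\|\mu\|_1\le1+\operatorname{dist}(\mu)$.

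**Proposition 4.4.** *Eventually $h_c$ is finite, and the corresponding value of $\lambda$ tends to $-1$. Let $h=h_c$ and $r=0$. For every $\eta>0$ there is $T$ such that, eventually,*

$$\operatorname{dist}(\hat\mu_j)\le\eta\qquad\text{for all }j\ge T/\Delta .$$

*Proof.* By Proposition 3.3 and Corollary 4.3, eventually $F=0$ for each fixed $\lambda\in[-2,-1)$ and $F>0$ for each fixed $\lambda\in(-1,0]$. This proves the first claim.

We may assume that $\eta\le\eta_0$, the constant of Proposition A.1. At $h_c$ the limit solution is $\nu^{-1}$, which tends to the saddle. Choose $T\ge1$ such that, for $t\ge T$, this solution satisfies $b(t)>-1/2$ and $\operatorname{dist}(\mu_t)\le\eta/2$.

Suppose the claim fails along a subsequence, and let $j_*$ be the first level beyond $T/\Delta$ where it fails. By Corollary 3.2, $j_*\Delta\to\infty$. Take $j_*$ as the reference level.

On every compact interval of negative times, eventually $\|\hat\mu_j\|_1\le2$. Given $t\le0$, apply (3.7) starting slightly before time $t$, and then (3.2). This bounds $\|\nu^+\|_q$ near time $t$ for some $q<t+1$.

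Proposition 3.1 now gives a subsequential limit on $(-\infty,0]$ with $\|\mu_t\|_1\le2$. It has no atoms, by Proposition A.1(1). Hence $e^{-\xi}\hat\mu_j\to e^{-\xi}\mu_t$ weakly at each time $t\le0$, also along times converging to $t$. By the choice of $j_*$,

$$\operatorname{dist}(\mu_t)\le\eta\quad(t\le0),\qquad\operatorname{dist}(\mu_0)=\eta .$$

By Proposition A.1(2), $\mu$ is an exponential solution on the unstable manifold of the saddle, and it is not the saddle itself. It is therefore subcritical or supercritical. Corollary 4.3 gives either $F(\beta,h_c+v)=0$ for some $v>0$, or $F(\beta,h_c)>0$. Both are impossible. ∎

## 5. Proof of Theorems 1.2 and 1.3

By Proposition 4.4 and a diagonal argument, we can choose a level $j_0$ in each model so that, at $h_c$,

$$\sup_{j\ge j_0-1/\Delta}\operatorname{dist}(\hat\mu_j)\to0 .$$

For $m\ge0$ put

$$j_m=j_0+m\lceil1/\Delta\rceil,\qquad L_m=\ell_{j_m},\qquad r_m=\gamma L_m^\gamma\,\mathbf 1_{[L_m,\infty)}.$$

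Thus $L_m=L_0e^{mS'}$, with $S'=(1+o(1))S$. Fix $\delta\in(0,1/4)$ and let $\kappa_\pm=e^{1\pm\delta}$.

**Lemma 5.1.** *There is $p>0$ such that eventually the following hold for all $m\ge0$, with $v_0,c>0$ depending on the model but not on $m$:*

- (a) $F(h_c,\ p\,r_m-\kappa_+p\,r_{m+1})=0$;
- (b) $F(h_c,\ -p\,r_m+\kappa_-p\,r_{m+1})=0$;
- (c) $F(h_c+v_0,\ -p\,r_0)=0$;
- (d) $F(h_c,\ p\,r_m/4)\ge c\,L_m^{\gamma-1}$.

*Proof.* It is enough to treat an arbitrary choice of $m$ in each model. Take $j_m$ as the reference level. Without perturbation, Proposition 3.1 and the choice of $j_0$ give $\nu_0^\pm\to dy$ on $(0,\infty)$.

A jump $p'u_j$ of the reward at $\ell_j$ translates $X_j^\pm$ by $p'u_j$. It therefore multiplies the limit measure by $e^{p'}$. The moments stay bounded, because (3.6) for the preceding step also allows the threshold $\zeta_j-|p'|u_j$.

The reward $p'r_m$ thus leads to the point $(a,b)=(e^{p'},0)$. This point is subcritical for $p'<0$ and supercritical for $p'>0$. Corollary 4.3 gives (c) and (d).

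For (a) and (b), follow the solution for one unit of time by Corollary 3.2. Linearizing (3.4),

$$\log a(1)=p'\cosh1+O(p'^2),\qquad b(1)=-p'\sinh1+O(p'^2).$$

The second jump, $-\kappa p'r_{m+1}$, produces a point with

$$\log a-b=(e-\kappa)p'+O(p'^2).$$

For small $p$, by (3.5), this point is subcritical both for $(p',\kappa)=(p,\kappa_+)$ and for $(p',\kappa)=(-p,\kappa_-)$. Corollary 4.3 applies again. ∎

From now on we fix a model for which Lemma 5.1 holds, and constants may depend on it. Since $F$ is convex and non-negative, the set

$$\mathcal D=\{(h,r):F(h,r)=0\}$$

is convex. It contains $(h_c,0)$.

*Proof of Theorem 1.2.* For the upper bound, give weight $1$ to the point in (c), and weight $\kappa_+^i$ to the point in (a) with index $i$, for $0\le i<m$. Give the point $(h_c,0)$ the weight needed to bring the total to $2\kappa_+^m$. The rewards telescope, and we obtain

$$\Big(h_c+\frac{v_0}{2\kappa_+^m},\ -\frac p2\,r_m\Big)\in\mathcal D .$$

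A configuration in $[0,N]$ has at most $N/L_m$ gaps of length at least $L_m$. Removing the penalty therefore gives

$$F\Big(\beta,\ h_c+\frac{v_0}{2\kappa_+^m}\Big)\le p\gamma L_m^{\gamma-1}.\tag{5.1}$$

For the lower bound, give weight $\kappa_-^i$ to the point in (b) with index $i$, for $0\le i<m$. Complete the total to $2\kappa_-^m$ with $(h_c,0)$. This gives

$$\Big(h_c,\ -\frac p{2\kappa_-^m}\,r_0+\frac p2\,r_m\Big)\in\mathcal D .$$

Let $v_m=p\gamma L_0^\gamma/(2\kappa_-^m)$. Every gap ends at a contact, so lowering $h$ by $v_m$ costs at least as much as the first term of this reward. Hence $(h_c-v_m,\ p\,r_m/2)\in\mathcal D$. Convexity and (d) now give

$$c\,L_m^{\gamma-1}\le F(h_c,\ p\,r_m/4)\le\tfrac12F(\beta,h_c+v_m).\tag{5.2}$$

By monotonicity in $h$, (5.1) and (5.2) imply that, for small $v$,

$$c\,v^{(1-\gamma)S'/(1-\delta)}\le F(\beta,h_c+v)\le C\,v^{(1-\gamma)S'/(1+\delta)}.$$

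Since $(1-\gamma)S'\sqrt\gamma\to1$ and $\delta$ is arbitrary, the theorem follows. ∎

*Proof of Theorem 1.3.* Fix $h=h_c+v$ with $v>0$. Take any subsequence of values of $N$ along which the mean density of contacts converges, say to $\rho$, and each $\pi_{h,N}(L_m)$ converges, say to $\pi_m$. Put $z_m=\gamma L_m^\gamma\pi_m$.

By Jensen's inequality under the polymer measure, for every finite combination $r=\sum_mt_mr_m$,

$$F(h',r)\ge F(\beta,h)+\rho\Big(h'-h+\sum_mt_mz_m\Big).$$

The choice $(h',r)=(h_c,0)$ shows that $\rho>0$. Using (a), (b) and (c) in turn, we get

$$z_m-\kappa_+z_{m+1}\le v/p,\qquad\kappa_-z_{m+1}-z_m\le v/p,\qquad z_0\ge(v_0-v)/p .$$

Also $z_0\le\gamma L_0^\gamma$. Hence, for fixed $m$ and $v\downarrow0$, every limit point of $z_m$ lies between $(v_0/p)\kappa_+^{-m}$ and $\gamma L_0^\gamma\kappa_-^{-m}$.

The function $\pi_{h,N}(\ell)$ is monotone in $\ell$. The two iterated limits in the theorem therefore lie between

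$$c\,\ell^{-\gamma-(1+\delta)/S'}\qquad\text{and}\qquad C\,\ell^{-\gamma-(1-\delta)/S'}.$$

Since $S'\sqrt\gamma\to1$ and $\gamma=o(\sqrt\gamma)$, this concludes the proof. ∎

## 6. Possible Generalizations and Perspectives

- **Weak disorder.** The hypothesis $\beta\ge\beta_0$ serves to bring the model near the fixed point. We expect the same exponent for every $\beta>0$.
- **Fixed $\gamma$.** It remains open whether the exponent exists for a fixed $\gamma<1/2$, and whether it is then independent of the disorder.
- **Heavy tails.** By Proposition 4.4, critical clusters of energy $x$ occur with density about $\gamma x^{-1/\gamma}$ per site, in the weak sense of Section 3. The model thus produces by itself an effective disorder of the type studied in [T], with tail index $1/\gamma$. We conjecture that Theorem 1.2 extends to regularly varying disorder of any index $\alpha>1/\gamma$.

## Appendix A. Solutions that stay near the fixed point

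**Proposition A.1.** *Let $\nu$ solve (3.3) on $(-\infty,0]$, with $\sup_t\|\mu_t\|_1<\infty$.*

1. *Each $\mu_t$ is absolutely continuous.*
2. *There is a universal $\eta_0\in(0,1)$ with the following property. If $\operatorname{dist}(\mu_t)\le\eta_0$ for all $t\le0$, then $\mu$ is an exponential solution whose orbit tends to $(1,0)$ as $t\to-\infty$.*

*Proof.* Put $f_t=e^{\xi-\xi^2/2}\mu_t$ and $f_*=e^{\xi-\xi^2/2}d\xi$, and let $|\cdot|$ denote total variation on $(0,\infty)$. Then $\sup_t|f_t|<\infty$.

Let $T_tf=e^{-t}f(t+\cdot)$, restricted to $(0,\infty)$. Let $Q(f,f')$ be the image of $e^{-\xi\xi'}f(d\xi)f'(d\xi')$ under addition. Equation (3.3) becomes

$$f_t=T_{t-t'}f_{t'}+\int_{t'}^tT_{t-\sigma}Q(f_\sigma,f_\sigma)\,d\sigma.\tag{A.1}$$

We have $|T_tf|\le e^{-t}|f|$ and $|Q(f,f')|\le|f||f'|$, and $f_*$ is a stationary solution.

**Step One: smoothing.** For $0<\epsilon\le1$ define

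$$G_\epsilon(f)=\int_0^\epsilon T_{\epsilon-\sigma}Q(T_\sigma f,T_\sigma f)\,d\sigma .$$

By (A.1), $|f_{t'+\sigma}-T_\sigma f_{t'}|\le C\sigma$. Cutting the past into intervals of length $\epsilon$, we obtain

$$\Big|f_t-\sum_{i\ge0}T_{i\epsilon}G_\epsilon(f_{t-(i+1)\epsilon})\Big|\le C\epsilon.\tag{A.2}$$

The measure $G_\epsilon(f)$ has, at $\xi$, the density

$$\iint\mathbf 1\big(0<\sigma<\epsilon\wedge\xi_1\wedge\xi_2\big)\,e^{-\epsilon-\sigma-(\xi_1-\sigma)(\xi_2-\sigma)}f(d\xi_1)f(d\xi_2),\qquad\sigma=\xi_1+\xi_2-\epsilon-\xi .$$

Letting $\epsilon\to0$ in (A.2) proves (1).

If $f\to f_*$ weakly, these densities converge pointwise, are uniformly bounded, and have uniformly small tails. So $|G_\epsilon(f)-G_\epsilon(f_*)|\to0$. Compare (A.2) with the same inequality for $f_*$, choosing first $\epsilon$ and then $\eta_0$. We conclude that $\sup_{t\le0}|f_t-f_*|$ is as small as we wish if $\eta_0$ is small enough.

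**Step Two: the linear flow.** Write a perturbation of $f_*$ as $e^{\xi-\xi^2/2}\psi(\xi)d\xi$, and let $|\psi|$ be its total variation. The linearized equation is

$$\partial_t\psi=\partial_\xi\psi-\xi\psi+2\int_0^\xi\psi .$$

Given $\psi_0$, put $\varrho(\xi)=e^{-\xi^2/2}\psi_0(\xi)$ and $k_t(\xi)=e^{\xi^2/2}\varrho(\xi+t)$. The solution is

$$\psi_t(\xi)=k_t(\xi)+\int_0^\xi\big(2t+t^2(\xi-z)\big)k_t(z)\,dz+a_1(t)+a_2(t)\xi,\tag{A.3}$$

where $a_1(0)=a_2(0)=0$ and

$$a_1'=a_2+2t\varrho(t),\qquad a_2'=a_1+t^2\varrho(t).$$

To check this for smooth $\psi_0$, note that $\mathcal L=\partial_t-\partial_\xi+\xi$ annihilates $k$ and commutes with $\partial_\xi+t$. It therefore annihilates $\partial_\xi^2\psi=(\partial_\xi+t)^2k$. It follows that $\mathcal L\psi-2\int_0^\xi\psi$ is affine in $\xi$. The two differential equations say that its value and its derivative at $\xi=0$ vanish. General $\psi_0$ follow by density.

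Solving for $a_1$ and $a_2$,

$$a_1+a_2=e^t\int_0^t(2z+z^2)e^{-z}\varrho(z)\,dz,\qquad a_1-a_2=e^{-t}\int_0^t(2z-z^2)e^z\varrho(z)\,dz .$$

Define

$$\mathfrak u(\psi_0)=\frac12\int_0^\infty(2z+z^2)e^{-z}\varrho(z)\,dz,\qquad P\psi_0=\mathfrak u(\psi_0)(1+\xi).$$

One computes $\mathfrak u(1+\xi)=1$, so $P$ is a projection. We have $|\psi_0|=\int e^z|\varrho(z)|dz$ and

$$\int_z^\infty(1+\xi-z)e^{\xi-\xi^2/2}d\xi\le Ce^{z-z^2/2}.$$

Inserting these facts in (A.3), we find that the linear semigroup equals $e^tP+\mathcal R_t$, with

$$|\mathcal R_t\psi_0|\le C(1+t)^2e^{-t}|\psi_0| .$$

Since $P$ is the limit of $e^{-t}$ times the semigroup, $P\mathcal R_t=\mathcal R_tP=0$.

**Step Three: uniqueness.** On the unstable manifold of (3.4) near the saddle, $b=-(a-1)(1+o(1))$. Hence

$$\mathfrak u(ae^{-b\xi}-1)=(a-1)(1+o(1)),$$

and this quantity takes every small value. So there is an exponential solution $\tilde f$ on this manifold, possibly the saddle itself, such that $P(f_0-\tilde f_0)=0$ and $\sup_{t\le0}|\tilde f_t-f_*|$ is small.

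The difference $D=f-\tilde f$ solves the linearized equation with forcing $N=Q(f+\tilde f-2f_*,D)$. Since $D$ is bounded and $PD_0=0$, Duhamel's formula gives

$$D_t=\int_{-\infty}^t\mathcal R_{t-\sigma}N_\sigma\,d\sigma-\int_t^0e^{t-\sigma}PN_\sigma\,d\sigma .$$

Therefore

$$\sup_t|D_t|\le C\sup_t\big(|f_t-f_*|+|\tilde f_t-f_*|\big)\,\sup_t|D_t| .$$

If $\eta_0$ is small enough, this forces $D=0$. ∎
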